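\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\wb}{\widetilde{B}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}_{\alpha}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Isometries on algebras with a sum norm]
{Isometries on algebras with a sum norm: an elementary proof of a theorem of Hatori and Oi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hatori and Oi that a surjective isometry between admissible quadruples of type L is a weighted composition operator. The triangle inequality, applied to a few explicit functions, replaces both Choquet theory and Jarosz's theorem on unital isometries. Only the Stone--Weierstrass and Banach--Stone theorems are quoted. The proof works on every unital, point separating, conjugate closed algebra of continuous functions whose norm is the supremum norm plus a seminorm vanishing on the constants.
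\end{abstract}
\maketitle

\section{Introduction}
By the Banach--Stone theorem, a surjective isometry between two spaces of the form $C(K)$ is a weighted composition operator. It is an old problem to decide which other normed spaces of functions share this property; see \cite{fj}. Here we consider norms such as $\|f\|_\infty+L(f)$, where $L(f)$ is the Lipschitz constant. Isometries are understood to be complex-linear.

Rao and Roy \cite{rr} described the surjective isometries of $\Lip([0,1])$ and $C^1([0,1])$ for this norm. Jarosz \cite{ja} showed, for a large class of spaces and norms, that a surjective isometry which fixes the constant $1$ preserves the supremum norm. Jarosz and Pathak \cite[Example 8]{jp} stated the description of all surjective isometries of $\Lip(X)$ for a compact metric space $X$, but their argument was later questioned. Hatori and Oi \cite[Theorem 8]{ho} settled the matter by a theorem on admissible quadruples of type L, which covers $C(Y)$-valued Lipschitz maps and continuously differentiable maps at once.

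Their proof has three parts. The longest one determines $U(1)$ for an isometry $U$. It embeds the algebra in the continuous functions on a fourfold product, and analyzes representing measures to find an arc in the Choquet boundary. The second part invokes Jarosz's theorem, and the third a result on homomorphisms due to Hatori, Oi and Takagi. Hatori \cite[Theorem 14]{h} later relaxed the hypotheses and simplified the third part by Lumer's method, keeping the first two; see the survey \cite{hs}, which also discusses the revisions needed in Jarosz's proof. The same kind of embedding and its Choquet boundary are used in the more recent paper \cite{cjmv}.

Our main result, Theorem \ref{main}, contains the theorems of \cite{ho} and \cite{h}, and its proof uses none of these tools. It runs as follows. Put $u=U(1)$. Every function $g$ gives equality in the triangle inequality with some unimodular multiple of $u$ (Lemma \ref{equality}). After a rotation of $u$, the three choices
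\[
g=\bar u,\qquad g=u+\bar u+3i,\qquad g=1-|u|^2
\]
show that $u$ has seminorm zero and modulus one (Proposition \ref{unit}). Thus we may suppose that $U(1)=1$. Splitting a function into its real and imaginary parts, we then find that $U$ cannot decrease the supremum norm, and hence preserves it (Proposition \ref{sup}). The Banach--Stone theorem now applies.

Two ingredients have a history. The property of $u$ behind Lemma \ref{equality} says that $u$ is a spear vector in the sense of Ardalani; see \cite{kmmp}. The device of splitting such an equality between the two summands of a norm is used by Mas and Vukoti\'c \cite[Section 3]{mv}, for operators already known to be weighted compositions, and by Oi \cite[Section 3]{oi} in her study of T-sets. Secondly, Proposition \ref{sup} is a special case of Jarosz's theorem, which does not require closure under conjugation, and the identity \eqref{support} is a form of the first step of his proof. What we add is the choice of test functions above and the inequality \eqref{key}, which takes the place of the approximation argument in \cite{ja}.

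\section{Preliminaries and definitions}
\subsection{Algebras with a sum norm}
All compact spaces are Hausdorff and non-empty. We write $C(K)$ for the algebra of complex-valued continuous functions on $K$, $\|\cdot\|_\infty$ for the supremum norm, and $\T$ for the unit circle. Scalars are identified with constant functions.

\begin{definition}\label{sumnormed}
A \emph{sum-normed algebra} on a compact space $K$ is a pair $(A,p)$, where $A$ is a subalgebra of $C(K)$ which contains the constants, separates the points and is closed under complex conjugation, and $p$ is a seminorm on the complex vector space $A$ with $p(1)=0$. Its norm is
\[
\|f\|=\|f\|_\infty+p(f),\qquad f\in A.
\]
\end{definition}

Note that $\|1\|=1$ and that $p(f+c)=p(f)$ for all $c\in\mathbb C$. We put $\ker p=\{f\in A:p(f)=0\}$.

We use two classical results. By the Stone--Weierstrass theorem, $A$ is uniformly dense in $C(K)$. By the Banach--Stone theorem, a surjective isometry $T:C(K_1)\to C(K_2)$ for the supremum norms with $T(1)=1$ has the form $Tf=f\circ\Phi$ for a homeomorphism $\Phi:K_2\to K_1$.

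\subsection{Admissible quadruples of type L}
For compact spaces $X$ and $Y$, put $(f\otimes g)(x,y)=f(x)g(y)$. Thus $1\otimes C(Y)$ consists of the functions in $C(X\times Y)$ which depend only on $y$. We recall \cite[Definition 4]{ho}.

\begin{definition}\label{quadruple}
Let $B\subset C(X)$ and $\wb\subset C(X\times Y)$ be unital, point separating, conjugate closed subalgebras which are Banach algebras with maximal ideal spaces $X$ and $X\times Y$. Assume that $B\otimes C(Y)\subset\wb$ and that $F(\cdot,y)\in B$ for $F\in\wb$ and $y\in Y$. Then $(X,C(Y),B,\wb)$ is an \emph{admissible quadruple of type L} if there are a compact space $\mathfrak M$ and a complex-linear map $D:\wb\to C(\mathfrak M)$, carrying real functions to real functions, such that
\begin{itemize}
\item[(a)] the norm of $\wb$ is $\|F\|=\|F\|_\infty+\|DF\|_\infty$;
\item[(b)] $\ker D=1\otimes C(Y)$;
\item[(c)] $\|D((1\otimes g)F)\|_\infty=\|DF\|_\infty$ for $F\in\wb$ and unimodular $g\in C(Y)$.
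\end{itemize}
\end{definition}

With $p(F)=\|DF\|_\infty$, the pair $(\wb,p)$ is a sum-normed algebra on $X\times Y$ and $\ker p=1\otimes C(Y)$. Nothing else in Definition \ref{quadruple} will be used.

\section{Isometries on sum-normed algebras}
We can now state the main result.

\begin{theorem}\label{main}
For $j=1,2$, let $(A_j,p_j)$ be a sum-normed algebra on $X_j\times Y_j$ with $\ker p_j=1\otimes C(Y_j)$. In particular, $A_j$ may be the algebra $\wb_j$ of any admissible quadruple $(X_j,C(Y_j),B_j,\wb_j)$ of type L. Let $U:A_1\to A_2$ be a surjective isometry. Then
\[
U(F)(x,y)=h(y)F(\varphi(x,y),\tau(y)),\qquad F\in A_1,\ (x,y)\in X_2\times Y_2,
\]
where $h\in C(Y_2)$ is unimodular, $\tau:Y_2\to Y_1$ is a homeomorphism, $\varphi:X_2\times Y_2\to X_1$ is continuous, and $\varphi(\cdot,y):X_2\to X_1$ is a homeomorphism for every $y\in Y_2$.
\end{theorem}

For admissible quadruples this is \cite[Theorem 8]{ho}. The product structure matters only at the very end of the proof, and we deduce Theorem \ref{main} from the following statement.

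\begin{theorem}\label{general}
For $j=1,2$, let $(A_j,p_j)$ be a sum-normed algebra on $K_j$. Let $U:A_1\to A_2$ be a surjective isometry and put $u=U(1)$. Then $|u|=1$ on $K_2$, and there is a homeomorphism $\Phi:K_2\to K_1$ such that
\[
Uf=u\cdot(f\circ\Phi)\quad\text{and}\quad p_2(Uf)=p_1(f),\qquad f\in A_1.
\]
\end{theorem}

\section{The form of $U(1)$}
In this section $U$ and $u$ are as in Theorem \ref{general}, and we write $p$ for $p_2$. Since $\|u\|=1$, we have $0<\|u\|_\infty\le1$.

\begin{prop}\label{unit}
We have $p(u)=0$, and $|u|=1$ on $K_2$.
\end{prop}

The proof consists of three applications of the next lemma.

\begin{lemma}\label{equality}
For every $g\in A_2$ there are $\lambda\in\T$, $z\in K_2$ and $r\ge0$ such that
\begin{gather}
p(g+\lambda u)=p(g)+p(u),\label{semi}\\
|g(z)|=\|g\|_\infty,\qquad |u(z)|=\|u\|_\infty,\qquad g(z)=r\lambda u(z).\label{point}
\end{gather}
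\end{lemma}

\begin{proof}
Let $f=U^{-1}g$, and choose $\lambda\in\T$ so that $\lambda\|f\|_\infty$ is a value of $f$. Then $\|f+\lambda\|_\infty=\|f\|_\infty+1$ and $p_1(f+\lambda)=p_1(f)$, so $\|f+\lambda\|=\|f\|+1$. Applying $U$, we get
\[
\|g+\lambda u\|=\|g\|+\|u\|.
\]
Both $p$ and $\|\cdot\|_\infty$ satisfy the triangle inequality, so equality holds for each of them. For $p$ this is \eqref{semi}. For $\|\cdot\|_\infty$ it gives a point $z$ with $|g(z)+\lambda u(z)|=\|g\|_\infty+\|u\|_\infty$, which implies \eqref{point}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unit}]
Suppose that $p(u)>0$. Apply Lemma \ref{equality} to $g=\bar u$ and write $\lambda=\mu^2$. Since $\bar u+\lambda u=\mu(\overline{\mu u}+\mu u)$, after replacing $U$ by $\mu U$ we may assume that the real function $a=u+\bar u$ satisfies
\[
p(a)=p(\bar u)+p(u)>0.
\]

Now apply the lemma to $g=a+3i$, obtaining new $\lambda$, $z$ and $r$. As $p$ is unchanged by adding constants, \eqref{semi} gives
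\[
p(\bar u)+2p(u)=p\bigl(\bar u+(1+\lambda)u\bigr)\le p(\bar u)+|1+\lambda|\,p(u).
\]
Hence $\lambda=1$, and by \eqref{point}
\[
a(z)+3i=ru(z).
\]
Here $r\ge3$, because $|u(z)|\le1$. Taking real parts gives $a(z)=\frac r2a(z)$, so $a(z)=0$. But $|g|^2=a^2+9$ attains its maximum at $z$. Therefore $a=0$ on $K_2$, which contradicts $p(a)>0$.

Thus $p(u)=0$ and $\|u\|_\infty=1$. Finally, apply the lemma to $g=1-u\bar u$. By \eqref{point}, $\|g\|_\infty=1-|u(z)|^2=0$. Hence $|u|=1$ on $K_2$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}
We first give a direct proof of the case of Jarosz's theorem \cite{ja} that we need.

\begin{prop}\label{sup}
Let $T$ be a surjective isometry from a sum-normed algebra $(A,p)$ onto a sum-normed algebra $(A',q)$, with $T(1)=1$. Then $\|Tf\|_\infty=\|f\|_\infty$ for every $f\in A$.
\end{prop}

\begin{proof}
Put
\[
\Delta(f)=\|Tf\|_\infty-\|f\|_\infty=p(f)-q(Tf).
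\]
The second expression shows that $\Delta(\lambda f+c)=\Delta(f)$ for $\lambda\in\T$ and $c\in\mathbb C$. For a continuous function $f$ on a compact space put $s(f)=\max\re f$. Then $s$ is subadditive, and
\[
s(f)=\lim_{t\to+\infty}\bigl(\|f+t\|_\infty-t\bigr),
\]
since $0\le|w+t|-t-\re w\le|w|^2/(2t)$ for $w\in\mathbb C$ and $t>0$. Subtracting $t$ from both sides of $\|Tf+t\|_\infty=\|f+t\|_\infty+\Delta(f)$ and letting $t\to+\infty$, we obtain
\begin{equation}\label{support}
s(Tf)=s(f)+\Delta(f),\qquad f\in A.
\end{equation}

Write $f=a+ib$ with real functions $a,b\in A$. By subadditivity, $s(Ta)\le s(Tf)+s(T(-ib))$. Since $s(a)=s(f)$ and $s(-ib)=0$, by \eqref{support} this reads
\begin{equation}\label{key}
\Delta(a)\le\Delta(f)+\Delta(b).
\end{equation}
The same inequality for $if=-b+ia$ is $\Delta(b)\le\Delta(f)+\Delta(a)$. Adding the two gives $\Delta(f)\ge0$, that is, $\|Tf\|_\infty\ge\|f\|_\infty$. The reverse inequality follows by applying this to $T^{-1}$.
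\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{unit}, $|u|=1$ and $p_2(u)=0$. Hence $Tf=\bar u\,Uf$ defines a linear bijection $T:A_1\to A_2$ with $T(1)=1$, and $q(g)=p_2(ug)$ defines a seminorm on $A_2$ with $q(1)=0$. Since
\[
\|Tf\|_\infty+q(Tf)=\|Uf\|_\infty+p_2(Uf)=\|f\|,
\]
Proposition \ref{sup} applies to $T:(A_1,p_1)\to(A_2,q)$. So $\|Uf\|_\infty=\|Tf\|_\infty=\|f\|_\infty$, and consequently $p_2(Uf)=p_1(f)$. By the Stone--Weierstrass theorem, $T$ extends to a surjective isometry $C(K_1)\to C(K_2)$. By the Banach--Stone theorem, $Tf=f\circ\Phi$ for a homeomorphism $\Phi:K_2\to K_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ and $\Phi=(\varphi,\psi):X_2\times Y_2\to X_1\times Y_1$ from Theorem \ref{general}, and put $N_j=\ker p_j=1\otimes C(Y_j)$. Since $p_2\circ U=p_1$, we have $U(N_1)=N_2$. In particular $u=1\otimes h$ for a unimodular $h\in C(Y_2)$, and so
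\[
\{F\circ\Phi:F\in N_1\}=\bar uN_2=N_2.
\]
Two points of $X_j\times Y_j$ have the same second coordinate exactly when no function in $N_j$ separates them. It follows that
\[
\psi(x,y)=\psi(x',y')\quad\Longleftrightarrow\quad y=y'.
\]
Thus $\psi(x,y)=\tau(y)$ for a continuous injection $\tau:Y_2\to Y_1$. As $\Phi$ is bijective, $\tau$ is onto and $\Phi$ maps $X_2\times\{y\}$ bijectively onto $X_1\times\{\tau(y)\}$. Hence $\tau$ and all the maps $\varphi(\cdot,y)$ are continuous bijections between compact Hausdorff spaces, and so are homeomorphisms. The identity $UF=u\cdot(F\circ\Phi)$ is the required formula.
\end{proof}

\section{Examples with an application of Theorem \ref{main}}
\begin{example}
Let $(X,d)$ be a compact metric space and $Y$ a compact space. The algebra $\Lip(X,C(Y))$ consists of the $F\in C(X\times Y)$ for which
\[
|F(x,y)-F(x',y)|\le M\,d(x,x'),\qquad x,x'\in X,\ y\in Y,
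\]
for some $M\ge0$; the least such $M$ is $L(F)$. With $p=L$ it is a sum-normed algebra, and $\ker p=1\otimes C(Y)$. The same holds for the little Lipschitz algebra $\lip(X,C(Y))$, $0<\alpha<1$, with the H\"older seminorm, and for $C^1([0,1],C(Y))$ and $C^1(\T,C(Y))$ with $p(F)=\|F'\|_\infty$.
\end{example}

For each of these algebras the possible maps $\varphi$ are determined in \cite[Section 6]{ho}. We repeat the argument in the Lipschitz case. When $Y_1$ and $Y_2$ are singletons, it gives the form of the isometries of $\Lip(X)$ stated in \cite[Example 8]{jp}.

\begin{cor}
If $A_j=\Lip(X_j,C(Y_j))$ and $p_j=L$ in Theorem \ref{main}, then each $\varphi(\cdot,y):(X_2,d_2)\to(X_1,d_1)$ preserves distances.
\end{cor}

\begin{proof}
Fix $x,x'\in X_2$ and $y\in Y_2$, and put $\xi=\varphi(x,y)$ and $\xi'=\varphi(x',y)$. For every $F\in A_1$ we have $L(UF)=L(F)$ by Theorem \ref{general}, and
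\[
|UF(x,y)-UF(x',y)|=|F(\xi,\tau(y))-F(\xi',\tau(y))|.
\]
The choice $F=d_1(\cdot,\xi')\otimes1$ gives $d_1(\xi,\xi')\le d_2(x,x')$. The choice $F=U^{-1}(d_2(\cdot,x')\otimes1)$ gives the reverse inequality.
\end{proof}

The last example shows that the use of complex scalars in the proof of Proposition \ref{unit} cannot be avoided.

\begin{example}
Let $X$ consist of two points at distance $1$. The real function with values $m+n$ and $m-n$ has norm $\|f\|_\infty+L(f)=|m|+3|n|$. Hence $(m,n)\mapsto(3n,m/3)$ is a surjective real-linear isometry of the space of real Lipschitz functions on $X$. It sends $1$ to the function with values $\pm1/3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{cjmv}
M.~G.~Cabrera-Padilla, A.~Jim\'enez-Vargas, T.~Miura and M.~Villegas-Vallecillos,
\emph{Surjective isometries on function spaces with derivatives},
arXiv:2503.05097.

\bibitem{fj}
R.~J.~Fleming and J.~E.~Jamison,
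\emph{Isometries on Banach spaces: function spaces},
Chapman \& Hall/CRC, Boca Raton, FL, 2003.

\bibitem{h}
O.~Hatori,
\emph{Hermitian operators and isometries on Banach algebras of continuous maps with values in unital commutative $C^*$-algebras},
J. Funct. Spaces (2018).

\bibitem{hs}
O.~Hatori,
\emph{Isometries on Banach algebras of $C(Y)$-valued maps},
RIMS K\^oky\^uroku {\bf 2118}; arXiv:1803.08236.

\bibitem{ho}
O.~Hatori and S.~Oi,
\emph{Isometries on Banach algebras of vector-valued maps},
Acta Sci. Math. (Szeged) {\bf 84} (2018), 151--183; arXiv:1709.05782.

\bibitem{ja}
K.~Jarosz,
\emph{Isometries in semisimple, commutative Banach algebras},
Proc. Amer. Math. Soc. {\bf 94} (1985), 65--71.

\bibitem{jp}
K.~Jarosz and V.~D.~Pathak,
\emph{Isometries between function spaces},
Trans. Amer. Math. Soc. {\bf 305} (1988), 193--206.

\bibitem{kmmp}
V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i} and A.~P\'erez,
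\emph{Spear operators between Banach spaces},
Lecture Notes in Mathematics 2205, Springer, 2018; arXiv:1701.02977.

\bibitem{mv}
A.~Mas and D.~Vukoti\'c,
\emph{Invertible and isometric weighted composition operators},
arXiv:2104.12220.

\bibitem{oi}
S.~Oi,
\emph{Isometries and hermitian operators on spaces of vector-valued Lipschitz maps},
arXiv:2106.11546.

\bibitem{rr}
N.~V.~Rao and A.~K.~Roy,
\emph{Linear isometries of some function spaces},
Pacific J. Math. {\bf 38} (1971), 177--192.

\end{thebibliography}
\end{document}
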